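# The exact microwave sky of the untilted Bianchi V Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature pattern of the background radiation in an untilted Type V Universe is treated without linearisation or numerical integration. Along each meridian it is the derivative of a flow of Loewner type. The best possible curvature-independent limit on the present shear, in terms of the hottest point of the sky, is found. It is proved that one sky determines a shearing perfect fluid model up to scale, whatever its equation of state. It is also proved that a sky which is isotropic at one instant forces the spacetime to be Robertson-Walker, even if arbitrary anisotropic stresses are allowed.

## I. Introduction

The untilted Type V cosmologies are the simplest anisotropic generalisations of the open Friedmann-Robertson-Walker (FRW) Universe. Christodoulakis, Kofinas and Zarikas [1] integrated numerically the null geodesics of the exact dust solution [2]. They concluded that the cosmic microwave background radiation (CMBR) can be acceptably smooth when the present relative shear satisfies $(\Sigma/\Theta)_o\le10^{-9}$. Their trials found no acceptable model far from FRW. They also found that the plotted pattern changes with the spatial coordinates. Here we determine rigorously what the pattern says about the spacetime.

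The focusing of the anisotropy into a spot in open models goes back to [3]. Most later work treats the shear as a linear perturbation [4,5]. This includes the analysis of the Planck data by Saadeh et al. [6], which limits the ratio of shear to Hubble rate to $3.4\times10^{-10}$ for the irregular tensor modes. Other computations for Type V appear in [7], and the exact geodesic equations were cast as a dynamical system in [8]. The linearised problem of recovering a metric from CMBR redshifts was studied in [13].

There is also the theorem of Ehlers, Geren and Sachs [9], with its approximate version [10]. These deduce an FRW geometry from isotropy of the radiation during a whole interval of time, a hypothesis that cannot be tested. The conclusions can fail without it [11]. In particular, Lim, Nilsson and Wainwright [12] found Type VIII dust models with large shear whose sky is exactly isotropic at one instant.

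We show that no such example exists in Type V, whatever the stresses. We also show that the sky of a shearing perfect fluid model fixes its conformal geometry among all untilted Type V metrics. Among perfect fluid models it fixes the whole expansion history. The numerical limit of [1] is replaced by a sharp inequality, valid for any curvature and any size of the shear. To our knowledge these three results are new, as is the connection with Loewner's equation [14,15] on which the first two rest.

Section II reduces the null geodesics to one first order equation. Section III derives the shear limit and the uniqueness statements, extends the isotropy theorem to Types IV and VI$_h$, and lists the results. Section IV records what remains open.

## II. The untilted Bianchi V cosmology and its null geodesics

We call a smooth spatially homogeneous spacetime *untilted* if the observers normal to the slices measure no energy flux, $G_{0i}=0$. For Type V these constraints bring the metric to the off-diagonal form of [1]. In conformal time it reads

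$$ds^2=a^2(\eta)\left[-d\eta^2+dx^2+e^{-2x}q_{AB}(\eta)\,dy^Ady^B\right],\qquad \det q=1,\tag{1}$$

with $A,B=1,2$. Unless a perfect fluid is specified, $a$ and $q$ are arbitrary. Constant $q$ gives an open FRW metric.

The radiation leaves the slice $\eta_e$ with a uniform isotropic temperature $T_e$, propagates freely, and reaches a normal observer at $\eta_o$, $x=0$. All statements refer to the region $\eta_e\le\eta\le\eta_o$. We use the look-back time $t=\eta_o-\eta\in[0,L]$ and the mean redshift $1+z=a_o/a_e$. A prime on a function of time denotes $d/d\eta$, and a dot denotes $d/dt$. A constant linear change of the $y^A$ makes $q(\eta_o)$ the unit matrix.

The slices have constant curvature. For a perfect fluid the trace-free Einstein equations therefore read $(a^2q^{-1}q')'=0$. After a constant rotation,

$$q=\mathrm{diag}(e^{2b},e^{-2b}),\qquad b(0)=0,\qquad \dot b=a\Sigma,\qquad \Sigma=\Sigma_o(a_o/a)^3,\tag{2}$$

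where $\Sigma\ge0$ is the shear scalar of [1]. With $\Theta=3H$ and $8\pi G=1$, the remaining equations are

$$3H^2=\Sigma^2+\rho+\frac{3}{a^2},\qquad a\frac{d\rho}{da}=-3(\rho+p).\tag{3}$$

A cosmological constant is included in $\rho$ and $p$.

We return to general $q$. The null geodesics have the Hamiltonian

$$E=\sqrt{p_x^2+M^2},\qquad M^2=e^{2x}q^{AB}K_AK_B .$$

The momenta $K_A$ are conserved, and the measured energy is $E/a$. Let $(\theta,\varphi)$ give the direction of propagation at the observer, with the $x$ direction as polar axis. Then $K_A=|K|e_A$ with $e=(\cos\varphi,\sin\varphi)$. On each meridian we define

$$m=(q^{AB}e_Ae_B)^{1/2},\qquad V(t)=-\ln m,\qquad \sigma(t)=\dot V,\tag{4}$$

so that $V(0)=0$.

Put $p_x=M\sinh u$ and $E=M\cosh u$, so that $\tanh u(0)=\cos\theta$. Hamilton's equations give

$$p_x'=-M\,\mathrm{sech}\,u,\qquad M'/M=\tanh u+\sigma,\qquad E'/E=\sigma\,\mathrm{sech}^2u .$$

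The first two combine into

$$\dot u=1+\sigma(t)\tanh u .\tag{5}$$

Let $\Phi^t$ be the flow of (5) from $0$ to $t$, and write $\Phi=\Phi^L$. The variational equation of (5) has the coefficient $\sigma\,\mathrm{sech}^2u$, which also governs the energy. Hence the observed temperature is

$$\frac{T}{T_*}=\exp\int_0^L\sigma\,\mathrm{sech}^2u\;dt=\frac{d\Phi}{du},\qquad T_*=\frac{T_e}{1+z}.\tag{6}$$

At both poles $K=0$ and $T=T_*$. Since Hamilton's equations are analytic in the phase space variables, $T$ is real analytic on the sphere.

Equation (5) also gives

$$\Phi^t(u)-u\to t\pm V(t)\qquad(u\to\pm\infty).\tag{7}$$

Integrating (6) over $u$, we obtain an exact sum rule for the metric at last scattering:

$$\int_0^\pi\left(\frac{T(\theta,\varphi)}{T_*}-1\right)\frac{d\theta}{\sin\theta}=-\ln\left[q^{AB}(\eta_e)\,e_Ae_B\right].\tag{8}$$

Two linear choices of the $y^A$ with $q(\eta_o)=1$ differ by an orthogonal matrix. The automorphisms considered in [1] therefore only shift or reflect $\varphi$. The polar axis used there is transverse to $x$, and in such a chart a rigid rotation about $x$ looks like a deformation of the pattern.

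## III. The anisotropic sky

**The limit on the shear.** For a perfect fluid, (2) and (4) give

$$\sigma=\dot b\;\frac{e^{-2b}\cos^2\varphi-e^{2b}\sin^2\varphi}{e^{-2b}\cos^2\varphi+e^{2b}\sin^2\varphi}.\tag{9}$$

Thus $|\sigma|\le\dot b$, and $|\ln(T/T_*)|\le b(L)$ everywhere. We seek a lower bound for

$$\delta=\ln(T_{\max}/T_*).$$

Assume $H>0$, $\rho\ge0$ and $p\le g\rho$, for a constant $0\le g<1$. Introduce

$$n=\ln\frac{a_o}{a},\qquad \kappa=\frac1{aH},\qquad S=\frac{\Sigma}{H},$$

$$k=\frac32(1-g),\qquad j=2-k,\qquad D=e^{jn}-1 .$$

By (3), $\kappa\le1$ and $\rho\le\rho_oe^{3(1+g)n}$. We compare $H$ with the rate $H_f$ of a flat model which has the same present shear and expansion:

$$3H_f^2=\Sigma^2+(\rho_o+3a_o^{-2})\,e^{3(1+g)n}.$$

Since $2j=1+3g$ and $\kappa\le1$,

$$H_f^2/H^2\ge1+\kappa^2(e^{2jn}-1)\ge(1+\kappa^2D)^2 .$$

Therefore $F=\Sigma/H_f$ satisfies $S\ge F(1+\kappa^2D)$. Explicitly,

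$$F=\sqrt3\tanh\chi,\qquad\sinh\chi=e^{kn}\sinh\chi_o,\qquad\tanh\chi_o=\sqrt3\,(\Sigma/\Theta)_o .\tag{10}$$

It follows that $F=(\sqrt3/k)\,d\chi/dn$ and $dF/dn=kF(1-F^2/3)$.

On the meridian $\varphi=0$ take the ray with $u(L)=0$, and put $\mu=\tanh u$. Equations (5) and (6) become

$$\frac{d\mu}{dn}=(1-\mu^2)(\kappa+S\mu),\qquad\ln\frac T{T_*}=\int S(1-\mu^2)\,dn .$$

The function $\Psi=2FD\mu^2$ vanishes at the observer, where $D=0$, and at emission, where $\mu=0$. Its derivative is

$$\frac{d\Psi}{dn}=F\left[4D+2j-(1-g)F^2D\right]\mu^2+4FD\mu(1-\mu^2)(\kappa+S\mu).$$

Using $S\ge F(1+\kappa^2D)$ and completing the square, we find

$$\begin{aligned}S(1-\mu^2)-F+\frac{d\Psi}{dn}\ \ge\ &3gF\mu^2+FD(1-\mu^2)(\kappa+2\mu)^2\\&+FD\mu^2\left[4\mu^2+4S(1-\mu^2)-(1-g)F^2\right].\end{aligned}$$

The last bracket is non-negative, because $F^2\le3<4$ and $F^2\le\sqrt3\,S\le4S$. Integration gives

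$$\frac{\sqrt3}{k}(\chi_e-\chi_o)=\int F\,dn\ \le\ \delta\ \le\ b(L)=\int S\,dn .\tag{11}$$

Put $d=k\delta/\sqrt3$. Then $(1+z)^k\sinh\chi_o\le\sinh(\chi_o+d)$, that is,

$$\sqrt3\left(\frac\Sigma\Theta\right)_o\left[(1+z)^k-\cosh d\right]\le\sinh d .\tag{12}$$

Now take $p=g\rho$, fix $z$ and $(\Sigma/\Theta)_o$, and let $a_oH_o\to\infty$. Then $S\to F$ uniformly and the two ends of (11) meet. Hence (12) cannot be improved.

**Complex directions.** We next consider (5) for an arbitrary continuous real $\sigma$. With $w=u+i\pi/2$ it becomes

$$\dot w=1+\sigma(t)\coth w .\tag{13}$$

We study this equation in the strip $\mathbb S=\{0<\mathrm{Im}\,w<\pi/2\}$, and identify the physical directions with its top edge. Near that edge the flow is holomorphic. Inside the strip,

$$\frac{d}{dt}\,\mathrm{Im}\,w=-\sigma\,\frac{\sin(2\,\mathrm{Im}\,w)}{2|\sinh w|^2}.\tag{14}$$

When $\sigma>0$, the function $w-t$ obeys the dipolar Loewner equation [15], with $V$ as time and $-t$ as driving function. The principle that a slit determines its driving function is Loewner's [14]. Anisotropic stresses allow $\sigma$ to change sign, so we prove all that we need directly.

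By a *path* we mean a continuous function $w(t)$ in the closed strip for which $\cosh w$ is $C^1$ and

$$\frac{d}{dt}\cosh w=\sinh w+\sigma\cosh w .\tag{15}$$

A path solves (13) wherever $w\ne0$. Paths have the following four properties.

(i) *A solution can pass between $\mathbb S$ and its boundary only at $w=0$, and it cannot escape to infinity. Any sequence of paths on $[0,L]$ which all meet a fixed bounded set has a subsequence converging uniformly to a path.*

Indeed, both edges are invariant under (13). By Gronwall's inequality, (15) makes $\cosh w$ uniformly bounded and uniformly Lipschitz. Since $\cosh$ is finite-to-one on compact sets, a bounded connected set with small image has small diameter. The paths are therefore equicontinuous, and the integral form of (15) passes to the limit.

(ii) *A path is real between any two of its zeros.*

Off the top edge $\mathrm{Re}\cosh w>0$, and the principal logarithm $P=\ln\cosh w$ obeys

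$$\dot P=\sigma+\tanh w .\tag{16}$$

On the real edge $\mathrm{Im}\,P=0$. In $\mathbb S$, $\mathrm{Im}\,P$ has the sign of $\mathrm{Re}\,w$, and it increases strictly because $\mathrm{Im}\tanh w>0$. This proves (ii).

(iii) *For each $s\in[0,L]$ there is a path $w_s$ on $[0,L]$ which vanishes at $s$, with $\mathrm{Re}\,w_s\le0$ before $s$ and $\mathrm{Re}\,w_s\ge0$ after $s$.*

Let $w_{s,y}$ be the solution equal to $iy$ at time $s$, where $0<y<\pi/2$. Along it $\mathrm{Im}\,P$ is strictly increasing and vanishes at $s$. So it never reaches $0$, it exists on $[0,L]$, and its real part has the sign of $t-s$. We define $w_s$ as its limit along a sequence $y\to0$, using (i).

(iv) *Let a path vanish at $s$, with $\sigma(s)>0$. Just after $s$ it is real and non-zero. At all times before $s$ it lies in $\mathbb S$ and is uniquely determined. For $\sigma(s)<0$ the same holds with "before" and "after" interchanged.*

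Since $P=w^2/2+O(w^4)$, (16) gives $w^2\sim2\sigma(s)(t-s)$. Just after $s$, (14) keeps $\mathrm{Im}\,w$ equal to zero. Just before $s$ we have $w\sim i\sqrt{2\sigma(s)(s-t)}$, so $\mathrm{Im}\,P<0$ at all earlier times. For two such paths, near $s$,

$$|\dot P_1-\dot P_2|\le C|w_1-w_2|\le C'\frac{|P_1-P_2|}{|w_1+w_2|}\le C''\frac{|P_1-P_2|}{\sqrt{s-t}} .$$

The weight is integrable, so Gronwall's inequality gives uniqueness near $s$. Uniqueness for (13) then gives it at all earlier times. The case $\sigma(s)<0$ follows from the symmetry

$$t\to L-t,\qquad w\to-\bar w,\qquad\sigma(t)\to-\sigma(L-t),\tag{17}$$

which replaces $\Phi(u)$ by $-\Phi^{-1}(-u)$.

**The sign of $\sigma$.** We now prove:

(A) *$\Phi$ continues analytically to an injective holomorphic map $\mathbb S\to\mathbb S$ if and only if $\sigma\le0$ on $[0,L]$. Likewise, $\Phi^{-1}$ does so if and only if $\sigma\ge0$.*

By (17) the first assertion suffices. If $\sigma\le0$, then by (14) no solution starting in $\mathbb S$ reaches $0$, and the flow itself is the continuation.

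Conversely, let the continuation exist, and suppose that $\sigma>0$ on a closed interval $I\subset(0,L)$ of positive length. For every $s\in[0,L]$,

$$w_{s,y}(L)=\Phi\big(w_{s,y}(0)\big),\tag{18}$$

because both sides are analytic in $y$ and they agree near $y=\pi/2$.

Let $s\in I$. By (iv), $w_s(0)\in\mathbb S$, so (18) gives $w_s(L)=\Phi(w_s(0))\in\mathbb S$. But $w_s$ is real and positive just after $s$. To leave the real edge it must vanish again, for the first time at some $r(s)<L$. On $(s,r(s))$ the quantity $P-V$ increases strictly, by (16). Hence

$$V(r(s))<V(s),\tag{19}$$

and in particular $r(s)$ lies beyond $I$.

We claim that $\sigma(r(s))\neq0$ for some $s\in I$. Take $s_1<s_2$ in $I$, and label the corresponding quantities by $1$ and $2$. At time $s_2$ we have $P_1-P_2>V(s_2)-V(s_1)>0$. This difference cannot decrease up to time $r_2$, because the higher path has the larger $\tanh w$. Thus $r_1>r_2$. Integrating (16) for $P_1$ from $r_2$ to $r_1$ gives

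$$V(r_2)-V(r_1)\ge P_1(r_2)\ge V(s_2)-V(s_1).$$

The interval $V(I)$ is therefore a Lipschitz image of the set $\{V(r(s)):s\in I\}$, and so this set is not of measure zero. By Sard's theorem in one dimension, the critical values of the $C^1$ function $V$ have measure zero. The claim follows.

Fix such an $s$ and write $r=r(s)$. Since $w_s$ is real just before $r$, (iv) shows that $\sigma(r)<0$ and that $w_r=w_s$ on $[r,L]$. By (18), $\Phi(w_{r,y}(0))\to\Phi(w_s(0))$ along the sequence defining $w_r$. An injective holomorphic map has a continuous inverse, so $w_r(0)=w_s(0)$. The two paths then coincide on $[0,s]$.

Thus $w_r$ vanishes at both $s$ and $r$. By (ii) and (iii) it is real and non-positive between them. Integrating (16) along it gives $V(r)\ge V(s)$. This contradicts (19) and proves (A).

If the sky is isotropic, (6) makes $\Phi$ a translation on every meridian. Both halves of (A) then apply, so $\sigma\equiv0$ and $q$ is constant.

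**Recovery of $\sigma$.** The next statement compares two coefficients.

(B) *Let $\sigma_1>0$ on $[0,L_1]$, and let $\sigma_2$ be arbitrary on $[0,L_2]$, both continuous. If $\Phi_2'(u)=\Phi_1'(u)$ for all $u$, then $L_2=L_1$ and $\sigma_2=\sigma_1$. The identity $\Phi_2'(u)=\Phi_1'(-u)$ is impossible.*

In either case $\Phi_2^{-1}$ is obtained from $\Phi_1^{-1}$ by a real translation and, possibly, conjugation with $w\to-\bar w$. So it continues injectively to $\mathbb S$, and $\sigma_2\ge0$ by (A).

For $\sigma\ge0$ let $J^t$ be the set of initial points in $\mathbb S$ whose solution reaches $0$ by time $t$. The backward flow exists on all of $\mathbb S$, so $\Phi^t$ maps $\mathbb S\setminus J^t$ conformally onto $\mathbb S$. In particular $J^L=\mathbb S\setminus\Phi^{-1}(\mathbb S)$. Since $\mathrm{Im}\,P$ has to increase to zero, $J^t$ lies in $\mathrm{Re}\,w<0$.

For the first coefficient, (iv) gives $J_1^t=\Gamma((0,t])$, where $\Gamma(s)=w_s(0)$ and $\Gamma(0)=0$. The map $\Gamma$ is injective, because the solution starting at $\Gamma(s)$ first vanishes at time $s$. It is continuous by (i) and the uniqueness in (iv). So $J_1^{L_1}$ is a slit issuing from $0$.

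In the reflected case $J_2^{L_2}$ would be the mirror image of this slit. It would lie in $\mathrm{Re}\,w>0$, which is impossible.

In the direct case $J_2^{L_2}=J_1^{L_1}$. Each $J_2^t$ is then a relatively closed part of the slit, with simply connected complement in $\mathbb S$. A gap in it would isolate a compact piece from the boundary. Hence $J_2^t=J_1^{\tau}$ for some $\tau=\tau(t)$, with $\tau(0)=0$ and $\tau(L_2)=L_1$.

The map $\Phi_2^t\circ(\Phi_1^\tau)^{-1}$ is an automorphism of $\mathbb S$ which sends the top edge increasingly onto itself. It fixes both ends of the strip, so it is a real translation. By (7),

$$V_2(t)=V_1(\tau),\qquad\Phi_2^t-t=\Phi_1^\tau-\tau .\tag{20}$$

The first relation shows that $\tau$ is $C^1$, with $\sigma_2(t)=\sigma_1(\tau)\dot\tau$. Differentiating the second and using (5) gives

$$\sigma_2(t)\left[\tanh\Phi_2^t(u)-\tanh\Phi_1^\tau(u)\right]=0 .$$

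On the open set where $\dot\tau>0$ we thus have $\Phi_2^t=\Phi_1^\tau$. There $\tau=t$ by (20), and so $\dot\tau=1$. The continuous function $\dot\tau$ takes only the values $0$ and $1$, and it is not identically zero. Therefore $\tau\equiv t$, which proves (B).

**Recovery of the metric.** Let model 1 be a perfect fluid model with $\Sigma_o>0$, and let model 2 be any metric (1). Suppose that their skies agree on an open patch, up to an orthogonal map of the sphere and a constant factor. By analyticity they agree everywhere. We first show that their polar axes coincide.

In model 1 let $u_c(t)\ge0$ be the ray with $\varphi=\pi/2$ and $u_c(0)=0$, for which $\sigma=-\dot b$. Any ray with $u(0)\ge0$ keeps $u\ge0$ and has $\sigma\ge-\dot b$. Comparison in (5) gives $u\ge u_c$. By (6), the ray $u_c$ is then a coldest one in the closed hemisphere $\cos\theta\ge0$. At this ray, however,

$$\frac{\partial\ln T}{\partial u(0)}=2\int_0^L\dot b\;\mathrm{sech}^2u_c\,\tanh u_c\;\frac{\partial u(t)}{\partial u(0)}\,dt>0 .$$

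Hence all the coldest points of the whole sky lie in the open hemisphere $\cos\theta<0$.

The point of their convex hull nearest to the origin is therefore a non-zero vector, and it is fixed by every symmetry of the sky. By (4), each sky is symmetric under the half-turn $\varphi\to\varphi+\pi$ about its own axis. This vector lies on both axes, so the axes coincide.

An orthogonal change of the $y^A$ in model 2 now makes the azimuths agree. The polar values show that the constant factor is the ratio of the two values of $T_*$. On $\varphi=0$ we have $\sigma_1>0$, so (B) excludes opposite orientations of the axes and gives $L_2=L_1$. Equations (6) and (7) then give $\Phi_2=\Phi_1$ on every meridian.

For $\pi/4<\varphi\le\pi/2$ we have $\sigma_1<0$, by (9). Applying (17) and (B), we obtain $m_2=m_1$ on these meridians at all times. A quadratic form is fixed by its values on an arc, so $q_2=q_1$.

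If model 2 is also a perfect fluid model, then $a^2\dot b$ is constant in both, by (2). Hence $a_2/a_1$ is constant.

**Other Bianchi types.** In class B, apart from the exceptional models of Type VI$_{-1/9}$, the constraints $G_{0i}=0$ make the distinguished direction an eigendirection of the shear [16]. The metric is then block diagonal, and in a suitable conformal time $E^2=p_x^2+q^{AB}(\eta)\pi_A\pi_B$, with no condition on $\det q$. Here

$$\pi=e^x(K_1+xK_2,\ K_2)\quad\text{for Type IV},\qquad \pi=(e^xK_1,\ e^{\nu x}K_2)\quad\text{for Type VI}_h .$$

The range $0<|\nu|<1$ covers all $h\ne0,-1$. For Type IV we put $\nu=1$.

An isotropic sky means that $E_o=E_e$ on all rays, since this holds when $K=0$. The rays with $K_2=0$ obey (5) and (6) with $m^2=q^{11}$, so $q^{11}$ is constant by (A). Then

$$(E^2)'=2(q^{12})'\pi_1\pi_2+(q^{22})'\pi_2^2 .$$

We integrate this along the ray and differentiate at $K_2=0$, where $e^x$ is proportional to $\mathrm{sech}(u_o+t)$. The result is

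$$\int_0^L\dot q^{12}(t)\,\mathrm{sech}^{1+\nu}(u_o+t)\,dt=0\qquad\text{for all real }u_o .$$

The kernel is positive and integrable, so its Fourier transform is non-zero near the origin. The transform of $\dot q^{12}$, extended by zero, is entire. It therefore vanishes identically, and $q^{12}$ is constant.

For Type IV the terms of order $K_2^2$ give the same equation for $\dot q^{22}$. For Type VI$_h$ the rays with $K_1=0$ obey (5) and (6) in the variables $\nu x$ and $|\nu|\eta$, and (A) applies again. In both cases $q$ is constant, so the shear vanishes.

This conclusion fails in class A and in Type III, by the mechanism of [12]. Take

$$E^2=\pi_1^2+\pi_2^2+\pi_3^2+\epsilon(\eta)\,C,$$

where the $\pi_i$ are the momentum components in an invariant frame and $C$ is a quadratic form that Poisson-commutes with all of them. In class A we use $C=\sum n_i\pi_i^2$, in a frame with diagonal structure constants $n_i$, or $C=\pi_1^2$ for Type I. In Type III we use the squared momentum along the line in $\mathbb H^2\times\mathbb R$. These metrics are untilted, and $\sum\pi_i^2$ is conserved. Any small $\epsilon\not\equiv0$ which vanishes at $\eta_e$ and $\eta_o$ gives an isotropic sky with non-zero shear.

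We have thus proved the following.

- **Sharp shear limit.** Every expanding untilted Type V perfect fluid model with $\rho\ge0$ and $p\le g\rho$, $0\le g<1$, satisfies
$$\left(\frac\Sigma\Theta\right)_o\le\frac1{\sqrt3}\,\frac{\sinh d}{(1+z)^k-\cosh d},\qquad k=\frac32(1-g),\qquad d=\frac{k}{\sqrt3}\ln\frac{T_{\max}}{T_*},$$
whenever the denominator is positive. Equality is approached for $p=g\rho$ as the curvature tends to zero.

- **Dust.** Take dust with $\Lambda\ge0$ and $1+z=1100$. Then $\delta\le10^{-5}$ implies $(\Sigma/\Theta)_o<1.4\times10^{-10}$ for every value of the dust density parameter $\Omega_o$. At this redshift the value $10^{-9}$ admitted in [1] forces $\delta>7\times10^{-5}$. Conversely, (11) and $H^2\ge H_o^2\Omega_oe^{3n}$ give
$$|\ln(T/T_*)|\le b(L)\le2\,\Omega_o^{-1/2}\left[(1+z)^{3/2}-1\right](\Sigma/\Theta)_o .$$

- **One sky determines the model.** Suppose that an untilted Type V metric and a shearing untilted Type V perfect fluid model have the same sky on an open patch, up to an orthogonal map and a constant factor. Then they are conformally isometric between last scattering and the present. If both are perfect fluid models, with any equations of state, they are isometric up to a constant scale. The sky then fixes $z$, $(\Sigma/\Theta)_o$, and the functions $\rho$ and $p$ up to a common constant factor.

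- **Isotropy at one instant.** If the sky of an untilted Type V spacetime is isotropic at one event, the spacetime is FRW from last scattering up to that time. No evolution equation, energy condition or smallness assumption is needed. The same hypothesis forces the shear to vanish in Type IV and in the non-exceptional Types VI$_h$ with $h\ne0,-1$. It does not do so in Types I, II, III, VI$_0$, VII$_0$, VIII and IX.

## IV. Conclusions

The temperature pattern of an untilted Type V Universe depends on the spatial coordinates only through a rigid motion of the sky. For a shearing perfect fluid it encodes the whole geometry since last scattering, as a slit in the strip of complex directions. Its hottest point limits the shear through the sharp inequality (12). In particular, under the matter assumptions of (12), no model with appreciable present shear has a nearly uniform sky, which [1] could check only in examples.

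The results concern the geometric pattern alone, with instantaneous isotropic emission. They are not a new analysis of the data, and no stability is claimed for the reconstruction. We have not settled whether isotropy at one instant excludes shear in Type VII$_h$ or in the exceptional Type VI$_{-1/9}$, and tilted models are not covered.
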